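\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{How fast is FAST?
\\ (Feedback Arc Set in Tournaments)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that a feedback arc set of size $k$ in an $n$-vertex tournament can be found deterministically in time $2^{(2+o(1))\sqrt{k}} + n^{O(1)}$. The best previous constant in the exponent was about $5.24$. The constant $2$ can be lowered if and only if the problem can be solved in time $(2-\epsilon)^n$, and it can be replaced by $o(1)$ if and only if the problem can be solved in time $2^{o(n)}$. We also reduce 3-SAT with $m$ clauses to tournaments with $O(m)$ vertices, which is evidence that no smaller power of $k$ can replace $\sqrt{k}$.
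\end{abstract}

\section{Introduction}

A {\em tournament} is an orientation of a complete graph, and a {\em feedback arc set} is a set of arcs that meets every directed cycle. FAST is the problem of finding a smallest feedback arc set in a tournament on $n$ vertices. It is NP-hard~\cite{ACN,Alon,Con}. In the parameterized version, $k$-FAST, the goal is to find a feedback arc set with at most $k$ arcs or to report that there is none. Alon, Lokshtanov and Saurabh~\cite{ALS} solved $k$-FAST in time $k^{O(\sqrt{k})} + n^{O(1)}$. Feige~\cite{Feige}, and independently Karpinski and Schudy~\cite{KS}, improved this to $2^{O(\sqrt{k})}n^{O(1)}$. The fastest algorithm that we know of is due to Fomin and Pilipczuk~\cite{FP}. Its running time is $2^{c\sqrt{k}}n^{O(1)}$ with $c = 2\pi/(\sqrt{3}\ln 2) \le 5.24$, or about $37.6^{\sqrt{k}}n^{O(1)}$. We bring the base down to $4$.

\begin{thm}
\label{thm:main} $k$-FAST can be solved deterministically in time $2^{(2+o(1))\sqrt{k}} + n^{O(1)}$.
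\end{thm}

The constant $2$ is a natural one. Every tournament has a feedback arc set of size at most $n^2/4$, and so Theorem~\ref{thm:main} matches, up to a factor of $2^{o(n)}$, the classical $2^n n^{O(1)}$ dynamic program over subsets (see~\cite{BFKKT}). A smaller constant would beat that dynamic program. Likewise, as pointed out in~\cite{Feige}, a substantial improvement over $2^{O(\sqrt{k})}$ would solve FAST in time $2^{o(n)}$. We prove the converse of both implications.

\begin{thm}
\label{thm:transfer} The following equivalences hold.
\begin{enumerate}
\item $k$-FAST can be solved in time $2^{c\sqrt{k}}n^{O(1)}$ for some $c<2$ if and only if FAST can be solved in time $O(2^{\alpha n})$ for some $\alpha<1$.
\item $k$-FAST can be solved in time $2^{o(\sqrt{k})}n^{O(1)}$ if and only if FAST can be solved in time $2^{o(n)}$.
\end{enumerate}
\end{thm}

As for hardness, Bliznets et al.~\cite{BCKMP} used a randomized reduction to show that the Exponential Time Hypothesis (ETH) rules out time $2^{O(k^{1/4}/\log^c k)}n^{O(1)}$ for some constant $c$. They left open the gap between $k^{1/4}$ and $k^{1/2}$. Our third result closes it.

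\begin{thm}
\label{thm:hard} There is a deterministic polynomial time reduction from 3-SAT with $m$ clauses to $k$-FAST with $n = O(m)$ and $k = O(m^2)$.
\end{thm}

Thus an algorithm for $k$-FAST with running time $2^{O(k^{1/2-\epsilon})}n^{O(1)}$, for some $0<\epsilon<1/2$, would solve 3-SAT in time $2^{O(m^{1-2\epsilon})}$. We state the theorem as a reduction because a refutation of ETH was recently announced~\cite{OpenAI}. It was followed by announcements of subexponential algorithms for the traveling salesperson problem~\cite{TSP} and for vertex ordering problems~\cite{VO}. None of our proofs uses these results. We have not verified whether they extend to FAST. If they do, then Theorem~\ref{thm:transfer} solves $k$-FAST in time $2^{o(\sqrt{k})}n^{O(1)}$.

The algorithm of~\cite{FP} restricts the dynamic program over subsets to sets that are entered by at most $k$ arcs. Ours restricts it to prefixes of nearly optimal orderings, and recognizes them using the approximation scheme of Kenyon-Mathieu and Schudy~\cite{KMS}, in the spirit of $A^*$ search~\cite{HNR}. The main new ingredient is a tight bound on the number of such prefixes. Its proof uses the method of removing correlations by conditioning on a few variables, which we take from~\cite{Mon,RT}.

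\section{The algorithm}
\label{sec:alg}

An {\em ordering} $\sigma$ gives the vertices $v \in V$ distinct locations $\sigma(v) \in \{1,\dots,n\}$. Its {\em prefix} $\sigma[i]$ is the set of its first $i$ vertices, and its {\em cost} is the number of its backward arcs. Let $f(U)$ be the smallest cost of an ordering of the subtournament on $U$, so that $f(V)$ is the size of a minimum feedback arc set. Let $e(U,U')$ be the number of arcs from $U$ to $U'$. We write $\log$ for the binary logarithm and $h$ for the binary entropy function. We use two known algorithms.

\begin{itemize}
\item The approximation scheme of~\cite{KMS}, in its deterministic version. Given a tournament and $\epsilon > 0$, it finds an ordering of cost at most $(1+\epsilon)f(V)$, in time polynomial in $n$ for every fixed $\epsilon$.
\item The kernel of~\cite{DGHNT}. In polynomial time it reduces $k$-FAST to an instance with $O(k^2)$ vertices and no larger parameter, whose solutions translate back to the original instance.
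\end{itemize}

Unless stated otherwise, $k = f(V)$. Call a set {\em $\epsilon$-good} if it is a prefix of some ordering of cost at most $(1+\epsilon)k$. How many good sets can there be? In a random tournament, with high probability every ordering has cost $(1+o(1))n^2/4$. Then all sets are good, and there are $2^{(2+o(1))\sqrt{k}}$ of them. We shall show that this is the worst case.

For $A \subseteq V$, consider the orderings in which the vertices of $A$ are consecutive. Let $b(A)$ be the minimum, over these orderings, of the number of backward arcs that are not {\em inside} $A$ (that is, have an endpoint outside $A$).

\begin{lemma}
\label{lem:count} For every $\delta>0$ there are $0<\epsilon \le 1$ and $k_0$ such that the following holds whenever $k \ge k_0$. For every $0 \le i \le n$ there are a set $A \subseteq V$ and a number $0 \le x \le |A|$ such that there are at most $2^{x+\delta\sqrt{k}}$ $\epsilon$-good sets of size $i$, and
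\begin{equation}
\label{eq:count}
3x^2 + |A|^2 + 8b(A) \le (16+\delta)k .
\end{equation}
In particular, there are at most $2^{(2+2\delta)\sqrt{k}}$ $\epsilon$-good sets of size $i$.
\end{lemma}

The last assertion follows because $x \le |A|$ gives $4x^2 \le (16+\delta)k$. It is all that Theorem~\ref{thm:main} needs. The full inequality is used in Section~\ref{sec:transfer}.

We begin with a special case, in which the vertices decide independently whether to belong to the prefix. A {\em random split} is specified by two orderings $\lambda,\rho$ and probabilities $p_v$. Every vertex $v$ independently goes right with probability $p_v$, and otherwise goes left. The outcome is the ordering that lists the left vertices according to $\lambda$ and then the right vertices according to $\rho$. The idea is that if a random split is nearly optimal, then on average each pair of undecided vertices must cost about $1/2$.

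\begin{lemma}
\label{lem:split} Let $0<\tau \le 1/2$. Suppose that a tournament with at most $N$ vertices has a random split of expected cost at most $k + \tau^3N^2$. Then there are $A \subseteq V$ and $0 \le x \le |A|$ such that $\sum_v h(p_v) \le x + \sqrt{2\tau}N$ and
\[
3x^2 + |A|^2 + 8b(A) \le 16k + 4N + 32\tau N^2 .
\]
\end{lemma}

\begin{proof}
For $z \in [-1,1]^V$ let $F(z)$ be the expected cost of the split when $v$ goes right with probability $(1+z_v)/2$. Then $F(z) \ge k$ for all such $z$, and $F(y) \le k+\tau^3N^2$ for $y_v = 2p_v-1$. Consider an arc from $u$ to $v$, and let $\alpha,\beta \in \{0,1\}$ indicate whether it is backward in $\lambda$ and in $\rho$. The probability that it is backward in the outcome is
\[
\tfrac14\bigl[\alpha(1-z_u)(1-z_v) + \beta(1+z_u)(1+z_v) + (1+z_u)(1-z_v)\bigr].
\]
In this polynomial the coefficient of $z_uz_v$ is $q_{uv} = (\alpha+\beta-1)/4$, and the constant term is $1/2 + q_{uv}$. Hence the quadratic part of $F$ is $Q(z) = \sum q_{uv}z_uz_v$, summed over all arcs, with $|q_{uv}| \le 1/4$.

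Let $A = \{v : |y_v| \le 1-\tau\}$, let $m = |A|$, and let $Y = m\sum_{v \in A}y_v^2$. Both points $y \pm \tau 1_A$ lie in $[-1,1]^V$. The average of $F$ over them is $F(y) + \tau^2Q(1_A)$, and it is at least $k$. Therefore
\begin{equation}
\label{eq:second}
Q(1_A) \ge -\tau N^2 .
\end{equation}

Next let $z$ agree with $y$ on $A$ and vanish elsewhere, and write $F(y+sz) = F(y) + sg + s^2Q(z)$. The point $y+\tau z$ lies in $[-1,1]^V$, so $F(y+\tau z) \ge k$, which gives $-g \le \tau^2N^2 + \tau Q(z)$. Also $Q(z) \le \frac18(\sum_{v \in A}|y_v|)^2 \le Y/8$. Taking $s=-1$ and using $\tau \le 1/2$ we get
\begin{equation}
\label{eq:first}
F(y-z) \le k + (\tau^3+\tau^2)N^2 + (1+\tau)Q(z) \le k + \tau N^2 + \tfrac{3}{16}Y .
\end{equation}

Now we bound $F(y-z)$ from below. At this point every vertex of $A$ goes right with probability $1/2$, so the arcs inside $A$ contribute $\frac12\binom{m}{2} + Q(1_A)$. The other arcs contribute at least $b(A)/2$. To see this, modify the outcome by moving all of $A$ to the boundary between the left and right vertices. The modified ordering has at least $b(A)$ backward arcs not inside $A$. Arcs that do not touch $A$ are unaffected. An arc between $u \in A$ and $w \notin A$ that is backward in the modified ordering was already backward if $u$ went to the side opposite to $w$. Given the sides of the vertices outside $A$, this happens with probability $1/2$.

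Combining this with (\ref{eq:second}) and (\ref{eq:first}) and multiplying by $16$ gives
\[
4m^2 - 3Y + 8b(A) \le 16k + 4N + 32\tau N^2 .
\]
Let $x = \sum_{v \in A}\sqrt{1-y_v^2}$. Then $x \le m$, and $x^2 \le m^2 - Y$ by Cauchy--Schwarz. So $3x^2+m^2 \le 4m^2-3Y$, which proves the second inequality of the lemma. For the first, use the standard bound $h(p) \le 2\sqrt{p(1-p)}$ (see~\cite{Lin}). It gives $h(p_v) \le \sqrt{1-y_v^2}$, and this is at most $\sqrt{2\tau}$ for $v \notin A$.
\end{proof}

In a general family of prefixes the vertices are correlated. Conditioning on the locations of a few vertices removes most of the correlation.

\begin{lemma}
\label{lem:pin} Let $0<\tau \le 1/2$ and let $N$ be sufficiently large in terms of $\tau$. In a tournament with at most $N$ vertices, let ${\cal F}$ be a nonempty family of sets of the same size, each a prefix of an ordering of cost at most $k + \tau^4N^2/2$. Then there is a random split of expected cost at most $k+\tau^3N^2$ for which $\log|{\cal F}| \le \sum_v h(p_v) + 2\tau N$.
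\end{lemma}

\begin{proof}
We may assume that $V$ is nonempty. Let $i$ be the size of the sets, and fix one such ordering for each of them. Choose $S \in {\cal F}$ uniformly at random, and let $X_v$ be the location of $v$ in the ordering of $S$. Let $t = \lceil\sqrt{N}\rceil$. For independent uniformly random vertices $u,w_1,w_2,\dots$, let $H_j$ be the average of the conditional entropy $H(X_u \mid X_{w_1},\dots,X_{w_j})$. Then $\log N \ge H_0 \ge H_1 \ge \dots \ge 0$, so $H_j - H_{j+1} \le (\log N)/t$ for some $j<t$. This difference is the average of the mutual information $I(X_u;X_{w_{j+1}} \mid X_{w_1},\dots,X_{w_j})$. Hence we can fix $w_1,\dots,w_j$ so that, for $Z = (X_{w_1},\dots,X_{w_j})$, the average of $I(X_u;X_v \mid Z)$ over all $(u,v) \in V^2$ is at most $(\log N)/t$.

For a value $z$ of $Z$, consider the following experiment. Every vertex $v$ independently draws a location from the distribution of $X_v$ given $Z=z$. The vertices are then sorted by location, with ties broken by some fixed order on $V$. Let $C(z) \ge k$ be the expected cost of the result. Whether an arc is backward depends only on the locations of its two endpoints. By Pinsker's inequality and concavity, the total variation distance between the conditional distribution of $(X_u,X_v)$ and the product of its marginals is at most $\sqrt{(\log N)/t}$ on average over $u$, $v$ and $Z$. For large $N$ it follows that
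\[
{\mathbb E}\,C(Z) \le k + \tau^4N^2/2 + N^2\sqrt{(\log N)/t} \le k + \tau^4N^2 .
\]
By Markov's inequality, $C(Z) > k+\tau^3N^2$ with probability at most $\tau$.

Let $p_v(z) = \Pr[X_v > i \mid Z=z]$. Subadditivity of entropy gives
\[
\log|{\cal F}| \le H(Z) + H(S \mid Z) \le t\log N + {\mathbb E}\sum_v h(p_v(Z)).
\]
The last sum never exceeds $N$, and $t\log N \le \tau N$ for large $N$. So there is a value $z$ for which both $C(z) \le k+\tau^3N^2$ and $\log|{\cal F}| \le \sum_v h(p_v(z)) + 2\tau N$.

The experiment for this $z$ can be performed in two stages. First every vertex draws a left location (at most $i$) and a right location (more than $i$) from the respective conditional distributions. If one of the two sides has probability zero, the location on that side is arbitrary. Then the vertex takes its right location with probability $p_v(z)$, and otherwise its left one. Fix an outcome of the first stage for which the expected cost is at most $C(z)$. The second stage is the required random split.
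\end{proof}

The error terms in the last two lemmas are useful only if the number of vertices is $O(\sqrt{k})$. To reach this situation we cut an ordering at places where it nearly agrees with a reference ordering. In the next lemma $k$ is any positive integer. Let $\psi(L) = (10+16\ln L)/(L\ln 2)$, and note that $\psi(L) \to 0$ as $L \to \infty$.

\begin{lemma}
\label{lem:cut} Let $L \ge 2$ and $\ell = \lceil L\sqrt{k}\rceil$, and let $\pi$ be an ordering of cost at most $2k$. In time $2^{\psi(L)\sqrt{k}}n^{O(1)}$ one can list families ${\cal C}_0,\dots,{\cal C}_n$, where ${\cal C}_j$ consists of at most $2^{\psi(L)\sqrt{k}}$ sets of size $j$, such that every ordering $\sigma$ of cost at most $2k$ has the following properties.
\begin{enumerate}
\item If $|\sigma[j] \,\triangle\, \pi[j]| \le 8\sqrt{k}/L$ then $\sigma[j] \in {\cal C}_j$.
\item $\sigma[j] \in {\cal C}_j$ for $j=0$, for $j=n$, and for at least one of every $\ell$ consecutive values of $j$ in $\{0,\dots,n\}$.
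\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ and $\pi$ disagree on the order of a pair, then its arc is backward in one of them. So they disagree on at most $4k$ pairs. At least $|\sigma(v)-\pi(v)|$ of these pairs contain $v$, and hence $\sum_v|\sigma(v)-\pi(v)| \le 8k$ (this is the footrule inequality of~\cite{DG}).

Fix $j$. Let $d(v) = \pi(v)-j$ if $\pi(v)>j$, and $d(v) = j+1-\pi(v)$ otherwise. Call a set $D$ {\em small} if $|D| \le 8\sqrt{k}/L$ and $\sum_{v \in D}d(v) \le 8k$. Let ${\cal C}_j$ consist of the sets $\pi[j] \,\triangle\, D$ of size $j$ with $D$ small. Every $v \in \sigma[j] \,\triangle\, \pi[j]$ has $d(v) \le |\sigma(v)-\pi(v)|$, which proves property~1. Property~2 follows from it, because $\sum_j|\sigma[j] \,\triangle\, \pi[j]| = \sum_v|\sigma(v)-\pi(v)| \le 8k$.

To count the small sets, give $v$ the weight $L^{-2}e^{-d(v)/(L\sqrt{k})}$, and give a set the product of the weights of its members. Each positive integer occurs at most twice as a value of $d$, so the vertex weights sum to at most $2\sqrt{k}/L$. The total weight of all sets is therefore at most $e^{2\sqrt{k}/L}$. A small set has weight at least $L^{-16\sqrt{k}/L}e^{-8\sqrt{k}/L}$, so there are at most $2^{\psi(L)\sqrt{k}}$ small sets. They are closed under taking subsets, and so can be listed in polynomial time per set.
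\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We choose $L$ large, then $\tau$ small, and then $k_0$ large, and set $\epsilon = \tau^4/2$. Apply Lemma~\ref{lem:cut} to an optimal ordering $\pi$, and let $N = 2\ell$. Note that $\sqrt{k} \le N \le 4L\sqrt{k}$.

For every $\epsilon$-good set $S$ of size $i$ fix a {\em witness}, namely an ordering $\sigma$ of cost at most $(1+\epsilon)k$ with $\sigma[i]=S$. There are $j,j'$ with $i-\ell<j \le i \le j'<i+\ell$ such that $P = \sigma[j] \in {\cal C}_j$ and $P' = \sigma[j'] \in {\cal C}_{j'}$. The pair $(P,P')$ takes at most $\ell^2 2^{2\psi(L)\sqrt{k}}$ values. Fix the most frequent one, let $W = P' \setminus P$, and let ${\cal F}$ consist of the sets $S \setminus P$ for those $S$ that have this value.

The set $W$ has at most $N$ vertices and is consecutive in each of the corresponding witnesses. The restriction of such a witness to $W$ costs at most $f(W)+\epsilon k \le f(W)+\epsilon N^2$, since otherwise reordering $W$ would give an ordering of $V$ of cost less than $k$. So Lemmas~\ref{lem:pin} and~\ref{lem:split} apply to the subtournament on $W$. They give $A \subseteq W$ and $0 \le x \le |A|$ such that $\log|{\cal F}| \le x + (2\tau+\sqrt{2\tau})N$ and
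\[
3x^2 + |A|^2 + 8b_W(A) \le 16f(W) + 4N + 32\tau N^2 ,
\]
where $b_W$ is the function $b$ of the subtournament. Take one of the witnesses and replace its order on $W$ by one that attains $b_W(A)$. This shows that $b(A) \le b_W(A) + (1+\epsilon)k - f(W)$. Since $f(W) \le k$, we obtain
\[
3x^2 + |A|^2 + 8b(A) \le 16k + 8\epsilon k + 4N + 32\tau N^2 .
\]
The logarithm of the number of $\epsilon$-good sets of size $i$ is at most
\[
x + 2\log\ell + 2\psi(L)\sqrt{k} + (2\tau+\sqrt{2\tau})N .
\]
As $N \le 4L\sqrt{k}$, our order of choosing the parameters lets us make these two bounds at most $(16+\delta)k$ and $x+\delta\sqrt{k}$ respectively.
\end{proof}

We turn to the algorithm. Fix $0<\epsilon \le 1$, and let $a(U)$ be the cost of the ordering that the approximation scheme finds for the subtournament on $U$, when run with accuracy $\epsilon/3$. Call a set $S$ {\em promising} if
\[
a(S) + a(V \setminus S) + e(V \setminus S,S) \le (1+\epsilon/3)\,a(V).
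\]
This can be tested in polynomial time. The algorithm builds tables $T_0,\dots,T_n$ of sets, and stores one ordering with each set.

\begin{enumerate}
\item Let $T_0$ contain only the empty set.
\item For $i=1,\dots,n$, go over all $S \in T_{i-1}$ and $v \notin S$. If $S \cup \{v\}$ is promising, put it in $T_i$, ordered by the stored ordering of $S$ followed by $v$. If a set is obtained more than once, keep its cheapest ordering.
\item Output the ordering stored with $V$.
\end{enumerate}

\begin{proposition}
\label{pro:alg} The algorithm outputs an optimal ordering, and all sets in its tables are $\epsilon$-good.
\end{proposition}

\begin{proof}
The left hand side of the test is the cost of an ordering with prefix $S$. The right hand side is at most $(1+\epsilon/3)^2k \le (1+\epsilon)k$. So promising sets are $\epsilon$-good. Now let $\pi$ be optimal. Every prefix $S$ of $\pi$ satisfies $f(S)+f(V \setminus S)+e(V \setminus S,S) = k \le a(V)$, and is therefore promising. Appending $v$ to an ordering of $S$ adds $e(\{v\},S)$ to its cost, regardless of how $S$ is ordered. By induction on $i$, the set $\pi[i]$ is in $T_i$, with an ordering that costs no more than the one induced by $\pi$.
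\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\delta>0$, let $\epsilon$ be at most the value supplied by Lemma~\ref{lem:count}. If $k \ge k_0$, the algorithm runs in time $2^{(2+2\delta)\sqrt{k}}n^{O(1)}$, where the polynomial depends on $\epsilon$. If $k<k_0$, it runs in polynomial time, because an ordering is determined by its set of backward arcs, and so only $n^{O(k_0)}$ orderings cost at most $2k$.

Now let $K \ge 1$ be the parameter given in the input. Apply the kernel, which leaves $O(K^2)$ vertices. Run the algorithm in parallel for $\epsilon = 1,1/2,\dots,1/K$, and stop when the first run stops. Each run begins by answering no if $a(V)$ exceeds $1+\epsilon/3$ times the parameter. All answers are correct, and a run that continues has $k \le (1+\epsilon)K$. For every fixed $\delta>0$ and all large $K$, some run stops within time $2^{(2+2\delta)\sqrt{(1+\delta)K}}K^{O(1)}$, where the polynomial depends only on $\delta$. The total time is thus $2^{(2+o(1))\sqrt{K}} + n^{O(1)}$.
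\end{proof}

\section{Going below the constant 2}
\label{sec:transfer}

Here we prove Theorem~\ref{thm:transfer}. The two ``only if'' statements follow from $f(V) \le n^2/4$. For the ``if'' statements, we call the given algorithm for FAST the {\em exact algorithm}, and apply it to intervals of $O(\sqrt{k})$ vertices. We start with the easier part.

\bigskip

\begin{proof}[Proof of part 2]
Let $k \ge 1$ be the input parameter. Compute an ordering $\pi$ of cost at most $2f(V)$, and answer no if its cost exceeds $2k$. Otherwise list the families ${\cal C}_j$ of Lemma~\ref{lem:cut}, for some $L \ge 2$. Form an acyclic digraph whose nodes are the listed sets. It has an arc from $S$ to $S'$ if $S \subsetneq S'$ and $|S' \setminus S| \le \ell$. The length of this arc is $f(S' \setminus S) + e(S' \setminus S,S)$, which we compute by the exact algorithm.

The length of any path from $\emptyset$ to $V$ is the cost of an ordering. By property~2 of Lemma~\ref{lem:cut}, the listed prefixes of an optimal ordering form such a path, of length $f(V)$. So a shortest path gives an optimal ordering. For fixed $L$ the running time is $2^{2\psi(L)\sqrt{k} + o(\sqrt{k})}n^{O(1)}$, and the polynomial does not depend on $L$. Running $L = 2,\dots,k+1$ in parallel gives time $2^{o(\sqrt{k})}n^{O(1)}$.
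\end{proof}

For part~1 we cannot afford intervals much longer than $2\sqrt{k}$. However, inequality (\ref{eq:count}) shows that whenever the algorithm of Section~\ref{sec:alg} is slow, almost all the cost is concentrated in one interval of about that length.

\bigskip

\begin{proof}[Proof of part 1]
Let $0<\delta \le 1/16$ be a small constant, and take $\epsilon$ and $k_0$ from Lemma~\ref{lem:count}. We may assume that we know $k = f(V)$, by trying all values up to the input parameter, each with a time limit, and checking the orderings obtained. We may also assume that $k \ge k_0$. If for every $i$ there are at most $2^{(2-\delta)\sqrt{k}}$ $\epsilon$-good sets of size $i$, then the algorithm of Section~\ref{sec:alg} finishes in time $2^{(2-\delta)\sqrt{k}}n^{O(1)}$.

Otherwise, Lemma~\ref{lem:count} gives $A$ and $x$ with $|A| \ge x \ge (2-2\delta)\sqrt{k}$. Then $|A|^2 \ge x^2 \ge (4-8\delta)k$, and (\ref{eq:count}) implies
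\[
|A| \le (2+7\delta)\sqrt{k} \qquad \mbox{and} \qquad b(A) \le 5\delta k .
\]
Let $\rho$ be an ordering that attains $b(A)$, and write $A = \rho[j'] \setminus \rho[j]$ with $j \le j'$. Reordering $A$ within $\rho$ shows that $f(A) \ge k-b(A) \ge (1-5\delta)k$.

Let $\sigma$ be any ordering of cost at most $(1+\delta)k$. At most $6\delta k$ of its backward arcs are not inside $A$. So it disagrees with $\rho$ on at most $11\delta k$ pairs that are not inside $A$. For $i \in \{j,j'\}$, every pair with one vertex in $\sigma[i] \setminus \rho[i]$ and the other in $\rho[i] \setminus \sigma[i]$ is of this kind. These two sets have the same size, and hence
\begin{equation}
\label{eq:close}
|\sigma[i] \setminus \rho[i]| = |\rho[i] \setminus \sigma[i]| \le \sqrt{11\delta k} \qquad \mbox{for } i \in \{j,j'\}.
\end{equation}

Compute an ordering $\pi$ of cost at most $(1+\delta)k$, and list its families ${\cal C}_i$ for $L = 1/(2\sqrt{\delta})$. Now let $\sigma$ be optimal. Applying (\ref{eq:close}) to both $\sigma$ and $\pi$ gives $|\sigma[i] \,\triangle\, \pi[i]| \le 4\sqrt{11\delta k} \le 8\sqrt{k}/L$ for $i \in \{j,j'\}$. So $\sigma[j] \in {\cal C}_j$ and $\sigma[j'] \in {\cal C}_{j'}$. By (\ref{eq:close}), each of the sets $\sigma[j]$ and $V \setminus \sigma[j']$ contains at most $\sqrt{11\delta k}$ vertices of $A$. So $\sigma$ has at most $6\delta k + 11\delta k/2 \le 12\delta k$ backward arcs inside each of them.

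Therefore the following procedure finds an optimal ordering. Go over all pairs of listed sets $S \subseteq S'$ with $|S' \setminus S| \le (2+7\delta)\sqrt{k}$. Order $S' \setminus S$ by the exact algorithm. Order $S$ and $V \setminus S'$ optimally by Theorem~\ref{thm:main} with parameters up to $12\delta k$, discarding the pair if this fails. Concatenate the three orderings, and output the cheapest result. The running time is $2^{c\sqrt{k}}n^{O(1)}$ with
\[
c = 2\psi(L) + \alpha(2+7\delta) + 3\sqrt{12\delta}.
\]
As $\delta \to 0$ this tends to $2\alpha<2$. Running this procedure in parallel with the algorithm of Section~\ref{sec:alg} covers both cases.
\end{proof}

\section{The reduction}
\label{sec:hard}

The reduction behind Theorem~\ref{thm:hard} uses a backbone of heavy vertices, and light vertices that have two equally good positions along it. Related gadgets appear in~\cite{Con} and~\cite{Peters}. There the heavy vertices are blown up to polynomial size, so that the arcs among light vertices can be neglected. Here they have constant size, and the arcs among light vertices encode the instance.

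We pass through an intermediate problem. Its input is a tournament whose vertices are called {\em items}. An item $v$ has an integer weight $1 \le w_v \le w$, an integer {\em radius} $r_v \ge 0$, and a left and a right {\em slot}, $s_v$ and $s_v+2r_v$, both in $\{0,\dots,M\}$. (They coincide if $r_v=0$.) No slot belongs to two items. A {\em placement} chooses one of the slots of each item, and thereby orders the items. Its cost is the sum of $w_uw_v$ over the backward arcs $(u,v)$.

\begin{lemma}
\label{lem:anchor} If the radii take at most two nonzero values, then one can construct, in time polynomial in $w$ and $M$, a tournament with $O(wM)$ vertices for which $f(V)$ equals $8w\sum_v w_vr_v$ plus the minimum cost of a placement.
\end{lemma}

\begin{proof}
Add {\em anchors} $1,\dots,M$, each of weight $8w$, with arcs from smaller anchors to larger ones. For an item $v$ define the intervals of anchors $I_v = (s_v,s_v+r_v]$ and $J_v = (s_v+r_v,s_v+2r_v]$. The arc between an anchor $a$ and $v$ points to $v$ if $a \le s_v$ or $a \in J_v$, and points to $a$ otherwise. Finally, replace each item and each anchor by as many copies as its weight, forming a transitive tournament.

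Some optimal ordering keeps the copies of each vertex consecutive (see \cite{Con,Peters}). Indeed, given any ordering, pick a random copy of each vertex and move the other copies next to it, in their acyclic order. The expected cost does not increase. So we may consider orderings of the items and anchors themselves, where an arc costs the product of the weights of its endpoints.

Given a placement, list the anchors in increasing order and put an item with slot $s$ right after the first $s$ anchors. In either of its slots, $v$ has exactly $r_v$ backward arcs with anchors. So this ordering costs $8w\sum_v w_vr_v$ more than the placement.

Conversely, consider any ordering. Let $P_v$ be the set of anchors that precede $v$, and let $\beta_v$ be the number of backward arcs between $v$ and anchors. Let $t$ be the number of backward arcs among anchors, and let $t_v$ be the number of those between $I_v$ and $J_v$. Choose for $v$ the slot $c_v$ (of its two) that minimizes $d_v = |P_v \,\triangle\, \{1,\dots,c_v\}|$. We claim that
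\begin{equation}
\label{eq:item}
\beta_v + 2t_v/r_v \ge r_v + d_v/2 ,
\end{equation}
where $t_v/r_v$ is read as $0$ if $r_v=0$. In that case $\beta_v=d_v$ and the claim holds. Otherwise let $p = |P_v \cap I_v|/r_v$ and $q = |P_v \cap J_v|/r_v$. Let $\gamma$ be the number of backward arcs between $v$ and anchors outside $I_v \cup J_v$. Then
\[
\beta_v = \gamma + r_v(p+1-q), \qquad t_v \ge r_v^2(1-p)q, \qquad d_v = \gamma + r_v\min\{p+q,\,2-p-q\}.
\]
So the left hand side of (\ref{eq:item}) is at least $r_v + \gamma + r_v(p+q-2pq)$. The claim follows because $p+q-2pq \ge (p+q)(2-p-q)/2 \ge \min\{p+q,\,2-p-q\}/2$.

An anchor lies in $I_v$ for at most $r$ items of radius $r$, since their left slots are distinct. As there are at most two nonzero radii, $\sum_v t_v/r_v \le 2t$. The cost of the arcs that touch anchors is therefore
\[
(8w)^2t + 8w\sum_v w_v\beta_v \ \ge\ 8w\sum_v w_v(\beta_v+2t_v/r_v) \ \ge\ 8w\sum_v w_vr_v + 4w\sum_v w_vd_v .
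\]

It remains to compare the order of the items with that of the placement $(c_v)$. Suppose that $c_u<c_v$ but $v$ precedes $u$. Then $P_v \subseteq P_u$, so every anchor in $(c_u,c_v]$ either belongs to $P_u$ or is missing from $P_v$. Hence $c_v-c_u \le d_u+d_v$. Charge the pair to an item of the two whose value of $d$ is largest. An item $v$ is charged only for items whose slots are within $2d_v$ of its own, and there are at most $4d_v$ of these. So the placement costs at most $4w\sum_v w_vd_v$ more than the arcs among items cost in the ordering. Altogether, the cost of the ordering is at least $8w\sum_v w_vr_v$ plus the cost of the placement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By the standard reductions, 3-SAT with $m$ clauses reduces to computing the independence number of a graph $G$ of maximum degree at most $4$ on $n = O(m)$ vertices. (First make every literal occur at most twice. Then take a clique for every clause, and join complementary occurrences.) Let $E$ be the set of edges of $G$, written as pairs $(i,j)$ with $i<j$. For $x,y \in \{0,1\}^n$ let $s = \sum_i(x_i+y_i)$ and
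\[
\Phi(x,y) = \frac{(s-n)(s-n-1)}{2} + 8\sum_i(x_i+y_i-1)^2 + 2\sum_{(i,j) \in E}x_i(1-y_j) - \sum_i x_i .
\]
If $y_j=x_j$, then flipping $y_j$ lowers the second term by $8$ and raises the third by at most $8$. The first term is nonnegative, and vanishes once $y_j=1-x_j$ for all $j$. So $\Phi$ has a minimizer with $y_j=1-x_j$ for all $j$. There $\Phi = 2\sum_E x_ix_j - \sum_i x_i$, whose minimum is minus the independence number of $G$. Written as a multilinear polynomial, $\Phi$ has quadratic part
\begin{equation}
\label{eq:quad}
\binom{s}{2} - 2\sum_{(i,j) \in E}x_iy_j + 16\sum_i x_iy_i ,
\end{equation}
where $\binom{s}{2}$ stands for the sum of the products of all pairs of variables. Its linear coefficients are integers of absolute value at most $n+9$.

We express $4\Phi$, up to an additive constant, using the following items.
\begin{itemize}
\item {\em Long} items $X_i$ and $Y_i$ for $1 \le i \le n$, of weight $2$ and radius $33n$, with left slots $5i+1$ and $5i+2$. Let $x_i=1$ if $X_i$ takes its left slot, and define $y_i$ likewise.
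\item {\em Short} items $Z_i$ for $1 \le i \le n$, of weight $32$, with slots $5i$ and $5i+4$. Let $z_i=1$ if $Z_i$ takes its right slot.
\item $60n$ {\em fixed} items, of weight $1$ and radius $0$, in slots $5n+5,\dots,65n+4$. These lie between the two slots of every long item.
\end{itemize}

Consider two long items with variables $\xi$ and $\xi'$, where the first has the smaller left slot. The second precedes the first exactly when $\xi'(1-\xi)=1$. Depending on its direction, their arc costs $4\xi'(1-\xi)$ or $4-4\xi'(1-\xi)$. So we can choose whether the coefficient of $\xi\xi'$ is $-4$ or $4$. We choose $-4$ for the pairs $X_i,Y_j$ with $(i,j) \in E$, and $4$ for all other pairs. This produces four times the first two terms of (\ref{eq:quad}).

Direct arcs from $X_i$ to $Z_i$ and from $Z_i$ to $Y_i$. Together they cost $64(1-x_iz_i+y_iz_i)$. The relative order of $Z_i$ and any other item does not depend on $z_i$. Minimizing over $z_i$ therefore leaves $64(1-x_i+x_iy_i)$, which produces four times the last term of (\ref{eq:quad}).

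Direct all remaining arcs arbitrarily, except for those between long and fixed items. An arc between $Z_i$ and a long item other than $X_i,Y_i$ contributes a constant plus $0$ or $\pm 64$ times the variable of that item. Arcs that touch no long item contribute constants. So far, the linear coefficient of each variable is a multiple of $4$, of absolute value at most $8n+64n$. It differs from the corresponding coefficient of $4\Phi$ by $4g$ for some integer $|g| \le 19n+9 \le 30n$.

The fixed items remove this difference. If a long item with variable $\xi$ has arcs to $30n+g$ of them and arcs from the other $30n-g$, then these arcs cost $2(30n+g)-4g\xi$. Hence the minimum cost of a placement is $4\min\Phi$ plus a constant that we can compute. Lemma~\ref{lem:anchor}, with $w=32$ and $M=O(n)$, turns this into a tournament with $O(n)$ vertices, and the threshold for $f(V)$ is $O(n^2)$.
\end{proof}

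\section{Conclusions}

Can the constant $2$ in Theorem~\ref{thm:main} be lowered, or even be replaced by $o(1)$? We have not settled this. Random tournaments show that the bound of Lemma~\ref{lem:count} is tight, so pruning by an approximation with a fixed relative error will not suffice. By Theorem~\ref{thm:transfer}, the parameter $k$ plays no further role in the question. What is needed is precisely an algorithm for FAST that runs in time $(2-\epsilon)^n$, or in time $2^{o(n)}$.

It is tempting to derive such an algorithm from a subexponential algorithm for 3-SAT, but we do not know a reduction in this direction that keeps the size linear. The construction of Section~\ref{sec:hard} indicates the difficulty. Using only long and fixed items, it encodes in $O(n)$ vertices the minimization over $\{0,1\}^n$ of any quadratic polynomial with coefficients $\pm 1$ on all pairs and integer linear coefficients of size $O(n)$. We do not know how to express such a dense problem by 3-CNF formulas with $O(n)$ variables.

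Finally, the $o(1)$ term in Theorem~\ref{thm:main} tends to zero slowly, and the approximation scheme is expensive. A practical algorithm with the same exponent would be of interest.

\end{document}
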